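\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\ep{\varepsilon}
\def\si{\sigma}
\def\d{\mathrm{d}}
\def\fa{\mathfrak{a}}
\def\bx{{\boldsymbol{x}}}
\def\bg{{\boldsymbol{g}}}
\def\bl{{\boldsymbol{l}}}
\def\bv{{\boldsymbol{v}}}
\def\bL{{\boldsymbol{L}}}
\def\PP{\mathbf{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\K{{\mathcal K}}
\def\St{{\mathcal S}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\meas}{meas}
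\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral universality in logarithmically short intervals]{Spectral universality for Maass $L$-functions\\ in logarithmically short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove that the $L$-functions of the Hecke--Maass cusp forms for the modular group with spectral parameter in $(T,T+H]$ are universal as soon as $H\geq\kappa/\log T$ for a fixed $\kappa>\pi/2$. For almost all $T$ it is enough that $\kappa>\pi/3$. The approximation holds for a positive proportion of the forms, on general compact sets, and jointly with character twists and the symmetric square. When $H\log T\to\infty$ we also determine the limit law. The proof rests on Kuznetsov's formula, Selberg's extremal functions, Jutila's large sieve and a second moment bound of Khan--Young.

\section{Introduction}\label{section1}

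Let us call \emph{target} a pair $(\K,f)$, where $\K$ is a compact subset of the strip $1/2<\si=\Re(s)<1$ with connected complement, and $f(s)$ is continuous and zero-free on $\K$ and holomorphic in its interior. In its modern form, the universality theorem of Voronin~\cite{Vor} says that every target satisfies
\begin{equation}\label{1-1}
\liminf_{T\to\infty}\frac1T\meas\{\tau\in[T,2T]:\max_{s\in\K}|\zeta(s+i\tau)-f(s)|<\ep\}>0
\end{equation}
for all $\ep>0$; the many developments of this result are surveyed in~\cite{Mat}. One way to measure the strength of the phenomenon is to ask how far the interval in~\eqref{1-1} can be shortened. Laurin\v{c}ikas~\cite{Lau} replaced it by $[T,T+H]$ with $H$ slightly larger than $T^{1/3}$. Further improvements are in Andersson et al.~\cite{And}, and Lee--Pa\'nkowski~\cite{LP} reached a power of $\log T$ under the Riemann hypothesis.

Universality also occurs when the shifts are replaced by a discrete family of $L$-functions. This was shown for Dirichlet characters by Gonek~\cite{Gon} and Bagchi~\cite{Bag1}, for quadratic characters by Mishou--Nagoshi~\cite{MN}, and for holomorphic cusp forms of growing level by Kowalski~\cite{Kow}. The closest work to ours concerns the eigenvalue aspect. Let $u_j$ run through an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{PSL}(2,\ZZ)$, with Laplace eigenvalues $1/4+r_j^2$, $r_j>0$. By Weyl's law there are $\sim R^2/12$ forms with $r_j\leq R$. Cherubini--Perelli~\cite{CP} proved that
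\begin{equation}\label{1-2}
\liminf_{R\to\infty}\frac1{R^2}\#\{j:\ r_j\leq R,\ \max_{s\in\K}|L(s,u_j)-f(s)|<\ep\}>0
\end{equation}
when $\K$ is a disc of center $3/4$ and radius less than $1/4$, and $f(s)$ is holomorphic and zero-free on $\K$ and positive on $\K\cap\RR$. They expected more general sets $\K$ to be admissible.

We confirm this expectation, and we show that universality already takes place inside every spectral window of length a constant times $1/\log T$. We are not aware of an earlier version of~\eqref{1-2} for short windows. Since $L(s,u_j)$ has real coefficients, a reality condition is needed: we say that a target is \emph{symmetric} if $\K$ is stable under conjugation, $f(\overline s)=\overline{f(s)}$ on $\K$, and $f(s)>0$ on $\K\cap\RR$.

\begin{theorem}\label{thm1}
Let $\kappa>\pi/2$, let $(\K,f)$ be a symmetric target and let $\ep>0$. Then there exist $\delta>0$ and $T_0$ such that
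\[
\#\{j:\ T<r_j\leq T+H,\ \max_{s\in\K}|L(s,u_j)-f(s)|<\ep\}\geq\delta\,TH
\]
whenever $T\geq T_0$ and
\begin{equation}\label{1-3}
\frac{\kappa}{\log T}\leq H\leq T.
\end{equation}
The same holds for the even forms and for the odd forms separately.
\end{theorem}

The window contains $O(TH)$ forms, so this is a positive proportion, and the case $H=T$ implies~\eqref{1-2}. Note that $\kappa$ depends neither on the target nor on $\ep$.

Theorem~\ref{thm1} comes from a joint distribution result, which needs some notation. Let $\fa_j$ be $0$ if $u_j$ is even and $1$ if $u_j$ is odd. We fix $\fa\in\{0,1\}$ and put
\[
\F=\F(T,H)=\{j:\ T<r_j\leq T+H,\ \fa_j=\fa\},\qquad W=W(T,H)=\frac{(T+H)^2-T^2}{24},
\]
so that $W$ is the expected size of $\F$. We also fix primitive Dirichlet characters $\chi_1,\dots,\chi_\ell$, no two of which are equal or conjugate; the trivial character is allowed. We write
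\[
L_0(s,u_j)=L(s,\sym^2u_j),\qquad L_k(s,u_j)=L(s,u_j\otimes\chi_k)\quad(1\leq k\leq\ell),
\]
and view $L_k$ as a function on the strip $\St_k=\{\si_k<\si<1\}$, where $\si_0=2/3$ and $\si_1=\dots=\si_\ell=1/2$. The index $k$ is called \emph{real} if $k=0$ or $\chi_k$ is real. Let $\HH_k$ be the space of holomorphic functions on $\St_k$, required to be real on $\St_k\cap\RR$ if $k$ is real, with the topology of locally uniform convergence. Then
\[
\bL(u_j)=\big(L_k(s,u_j)\big)_{0\leq k\leq\ell}\in\HH:=\HH_0\times\dots\times\HH_\ell .
\]
Finally, let $\bx=(x_p)_p$ be distributed according to $\mu=\prod_p\mu_p$, where
\[
\d\mu_p(x)=\frac{p+1}{(p^{1/2}+p^{-1/2})^2-x^2}\cdot\frac{\sqrt{4-x^2}}{2\pi}\,\d x\qquad(|x|\leq2)
\]
is the measure in Sarnak's equidistribution theorem~\cite{Sar1}. The random Euler products
\begin{equation}\label{1-4}
\begin{split}
L_0(s,\bx)&=\prod_p\Big(1-\frac1{p^s}\Big)^{-1}\Big(1-\frac{x_p^2-2}{p^s}+\frac1{p^{2s}}\Big)^{-1},\\
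L_k(s,\bx)&=\prod_p\Big(1-\frac{x_p\chi_k(p)}{p^s}+\frac{\chi_k(p)^2}{p^{2s}}\Big)^{-1}\qquad(1\leq k\leq\ell)
\end{split}
\end{equation}
define a random element $\bL(\bx)$ of $\HH$ (see Lemma~\ref{lem-model}), whose law we denote by $\PP$.

\begin{theorem}\label{thm2}
{\rm(i)} Let $\kappa>0$, and let $\B\subset\HH$ have interior $\B^\circ$ and closure $\overline\B$. Then as $T\to\infty$, uniformly in the range~\eqref{1-3},
\begin{equation}\label{1-5}
\Big(1-\frac{\pi}{2\kappa}\Big)\PP(\B^\circ)-o(1)\leq\frac{\#\{j\in\F:\bL(u_j)\in\B\}}{W}\leq\Big(1+\frac{\pi}{2\kappa}\Big)\PP(\overline\B)+o(1).
\end{equation}

{\rm(ii)} The support of $\PP$ is $\prod_k\big(\{e^g:g\in\HH_k\}\cup\{0\}\big)$.

{\rm(iii)} For $0\leq k\leq\ell$ let $(\K_k,f_k)$ be a target with $\K_k\subset\St_k$, symmetric if $k$ is real. Then for every $\ep>0$ the open set
\begin{equation}\label{1-6}
\U=\{\bg\in\HH:\ \max_k\max_{s\in\K_k}|g_k(s)-f_k(s)|<\ep\}
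\end{equation}
satisfies $\PP(\U)>0$.

If $H$ is restricted to $T^{1/5}\leq H\leq T$, then all three statements hold with $\si_0=1/2$.
\end{theorem}

Parts (i) and (iii) give the joint universality of $L_0,\dots,L_\ell$ in the range~\eqref{1-3} when $\kappa>\pi/2$. If $H\log T\to\infty$, then (i) applies with every $\kappa$, and therefore $\bL(u_j)$, with $j$ chosen uniformly in $\F$, converges in law to $\PP$. For most windows the constant $\pi/2$ can be lowered.

\begin{theorem}\label{thm3}
Let $\pi/3<\kappa\leq\pi/2$ and $0<\eta<3-\pi/\kappa$. There is a set $\E\subset(0,\infty)$, depending only on $\kappa$ and $\eta$, with
\[
\meas(\E\cap(0,R])\ll R^{\pi/\kappa-2+\eta}=o(R),
\]
such that every set $\U$ as in~\eqref{1-6} satisfies
\[
\liminf_{\substack{T\to\infty\\ T\notin\E}}\frac{\log T}{T}\,\#\{j\in\F(T,\kappa/\log T):\ \bL(u_j)\in\U\}>0 .
\]
\end{theorem}

\begin{remark}\label{rmk-1.1}
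The mean spacing of the $r_j$ near $T$ is $6/T$, so one would like Theorem~\ref{thm1} for all $H\geq T^{-1+\eta}$. We do not prove this, nor the weaker statement that every $\kappa>0$ is admissible. The obstacle lies in the spectrum itself: for $\kappa<\pi/2$ we know of no proof that every high window of length $\kappa/\log T$ contains even one $r_j$. The difficulty of going below the scale $1/\log T$ is discussed in Sarnak's letter~\cite{Sar2} and in~\cite[Section 1.2]{JS}. Remark~\ref{rmk-3.1} gives a bound for sums of Kloosterman sums that would allow every $\kappa>0$. \qed
\end{remark}

\begin{remark}\label{rmk-1.2}
Like~\cite{CP}, the proof consists of an approximation step, a density step and an equidistribution step. We combine them in the probabilistic manner of Bagchi~\cite{Bag1} and Kowalski~\cite{Kow}. The shortness of the window raises three issues.

(i) The spectral large sieve does not resolve windows shorter than $1$, and it loses a factor $T^\eta$. We use it only for long Dirichlet polynomials, where the distance from the critical line saves a power of $T$. For short ones we prove an inequality without loss.

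(ii) The probability $\PP(\U)$ can be arbitrarily small, so the error in~\eqref{1-5} must be proportional to it. We achieve this by summing Selberg's extremal functions against a non-negative weight built from the Hecke eigenvalues. The sums are evaluated by Kuznetsov's formula. The observation that this formula halves the windows accessible to Selberg's trace formula is due to Sarnak~\cite{Sar2}; see also Li--Sarnak~\cite{LiS}.

(iii) The harmonic weights must be removed inside the window. As in Kowalski--Michel~\cite{KM} and Luo~\cite{Luo}, we replace $L(1,\sym^2u_j)$ by a Dirichlet polynomial. In our range the large sieve narrowly fails to justify this, and we supplement it with a theorem of Khan--Young~\cite{KY}. \qed
\end{remark}

Section~\ref{section2} reduces the theorems to three propositions, which are proved in Section~\ref{section3}.

\section{Outline of the proof}\label{section2}

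From now on $\kappa>0$ is fixed, $T$ is large and $H$ satisfies~\eqref{1-3}. In estimates, $\eta>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eta$, $\kappa$, the characters, and any fixed compact sets and test functions, but not on $T$, $H$ or $N$.

\subsection{Hecke--Maass forms and $L$-functions}

Our references for this material are~\cite{IK} and~\cite{Mot}. The Hecke eigenvalues $\lambda_j(n)$ of $u_j$ are real and satisfy the trivial bound $|\lambda_j(n)|\leq n^{-1/2}\sum_{d|n}d$. In particular
\[
\bx_j:=(\lambda_j(p))_p\in\X:=\prod_p\,[-p^{1/2}-p^{-1/2},\,p^{1/2}+p^{-1/2}].
\]
For $\bx\in\X$ let $\lambda_\bx(n)$ be the multiplicative function with $\sum_{b\geq0}\lambda_\bx(p^b)z^b=(1-x_pz+z^2)^{-1}$, so that $\lambda_j(n)=\lambda_{\bx_j}(n)$. The functions $\bx\mapsto\lambda_\bx(n)$ are products of Chebyshev polynomials. They form a basis of the polynomials in the $x_p$, and they are orthonormal for the Sato--Tate measure
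\[
\nu=\prod_p\nu_p,\qquad \d\nu_p(x)=\frac{\sqrt{4-x^2}}{2\pi}\,\d x\quad(|x|\leq 2).
\]

Fix a smooth function $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $N\geq1$ define
\[
L_0^N(s,\bx)=\sum_{d,n\geq1}\frac{\lambda_\bx(n^2)}{(d^2n)^s}\varphi\Big(\frac{d^2n}N\Big),\qquad
L_k^N(s,\bx)=\sum_{n\geq1}\frac{\lambda_\bx(n)\chi_k(n)}{n^s}\varphi\Big(\frac nN\Big)\quad(k\geq1),
\]
and let $\bL^N(\bx)\in\HH$ be the corresponding vector. For $\bx=\bx_j$ these are smooth truncations of the Dirichlet series of $L_k(s,u_j)$. Each $L_k(s,u_j)$ is entire (see~\cite{GJ} for $k=0$), and in any vertical strip it is bounded by a polynomial in $|s|$ and $r_j$. If $\chi$ is primitive modulo $q$, the functional equation of $L(s,u_j\otimes\chi)$ has conductor $q^2$ and gamma factor
\[
\gamma_j(s)=\pi^{-s}\,\Gamma\Big(\frac{s+\mathfrak b+ir_j}2\Big)\Gamma\Big(\frac{s+\mathfrak b-ir_j}2\Big),
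\]
where $\mathfrak b\in\{0,1\}$ and $(-1)^{\mathfrak b}=(-1)^{\fa_j}\chi(-1)$.

Let $\alpha_j=|\rho_j(1)|^2/\cosh\pi r_j$, where $\rho_j(1)$ is the coefficient of $y^{1/2}K_{ir_j}(2\pi y)e^{2\pi ix}$ in the Fourier expansion of $u_j(x+iy)$. The Rankin--Selberg method gives $\alpha_j=2/L_0(1,u_j)$. We use the normalized weights
\begin{equation}\label{2-1}
\omega_j:=\frac{\pi^2}{12}\alpha_j=\frac{\zeta(2)}{L_0(1,u_j)},\qquad 0<\omega_j\ll r_j^\eta,
\end{equation}
the upper bound being due to Hoffstein--Lockhart~\cite{HL}.

\begin{lemma}[{Kuznetsov's formula, \cite[Theorems 2.2 and 2.4]{Mot}}]\label{lem-kuz}
Let $h(r)$ be even, and holomorphic and $O((1+|r|)^{-3})$ in the strip $|\Im r|\leq1$. Put $\tau_t(n)=\sum_{ab=n}(a/b)^{it}$. Then for $m,n\geq1$
\begin{multline*}
\sum_j(\pm1)^{\fa_j}\alpha_j\lambda_j(m)\lambda_j(n)h(r_j)+\frac1\pi\int_\RR\frac{\tau_t(m)\tau_t(n)}{|\zeta(1+2it)|^2}h(t)\,\d t\\
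=\frac{\delta_{m,\pm n}}{\pi^2}\int_\RR t\tanh(\pi t)h(t)\,\d t+\sum_{c\geq1}\frac{S(m,\pm n;c)}{c}\,h^\pm\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{multline*}
where, in terms of the Bessel functions $B^+_z=J_z$ and $B^-_z=I_z$,
\begin{equation}\label{2-2}
h^\pm(x)=\frac{2i}{\pi}\int_\RR B^\pm_{2ir}(x)\frac{r\,h(r)}{\cosh\pi r}\,\d r .
\end{equation}
\end{lemma}

The transform $h^-$ is usually written with $K_{2ir}$. The form~\eqref{2-2} follows from $K_z=\pi(I_{-z}-I_z)/(2\sin\pi z)$ and the evenness of $h$. For the Kloosterman sums we only need Weil's bound $|S(m,n;c)|\leq\tau(c)(m,n,c)^{1/2}c^{1/2}$, where $\tau(c)$ is the number of divisors of $c$.

The next lemma collects standard facts on the random model; compare~\cite[Section 3]{Kow}.

\begin{lemma}\label{lem-model}
For $\nu$-almost every $\bx$ the products~\eqref{1-4}, and the series of their logarithms, converge locally uniformly for $\si>1/2$. For every compact set $\K$ in this half-plane,
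\begin{equation}\label{2-3}
\lim_{N\to\infty}\int\max_{s\in\K}|L_k(s,\bx)-L_k^N(s,\bx)|^2\,\d\nu(\bx)=0 .
\end{equation}
Moreover $\d\mu(\bx)=\zeta(2)^{-1}L_0(1,\bx)\,\d\nu(\bx)$, so the first assertion holds for $\mu$ as well.
\end{lemma}

\begin{proof}
For $|x_p|\leq2$ and $\si>1/2$, the logarithm of the $p$-th factor of $L_k(s,\bx)$, defined by its power series in $p^{-s}$, is
\begin{equation}\label{2-4}
(x_p^2-1)p^{-s}+O(p^{-2\si})\quad(k=0),\qquad x_p\chi_k(p)p^{-s}+O(p^{-2\si})\quad(k\geq1).
\end{equation}
Under $\nu$ the main terms are independent, with mean zero and summable variances. By Kolmogorov's theorem their sum converges almost surely at all rational $s>1/2$. Being a Dirichlet series, it then converges locally uniformly for $\si>1/2$.

Expand the product over $p\leq Y$ and let $Y\to\infty$. By orthonormality, for each $s$ with $\si>1/2$ we obtain the identities
\[
L_0(s,\bx)=\zeta(2s)\sum_n\frac{\lambda_\bx(n^2)}{n^s},\qquad L_k(s,\bx)=\sum_n\frac{\lambda_\bx(n)\chi_k(n)}{n^s}\quad(k\geq1)
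\]
in $L^2(\nu)$. Hence for every $k$
\[
\int|L_k(s,\bx)-L_k^N(s,\bx)|^2\,\d\nu\leq\sum_nn^{-2\si}\Big(\sum_{d^2>N/n}d^{-2\si}\Big)^2 .
\]
The right-hand side is non-increasing in $\si$ and tends to $0$ as $N\to\infty$, so Cauchy's formula gives~\eqref{2-3}. Finally, the conditional expectation of $\zeta(2)^{-1}L_0(1,\bx)$ given $(x_p)_{p\leq Y}$ is
\[
\prod_{p\leq Y}\sum_{b\geq0}\frac{\lambda_\bx(p^{2b})}{p^b}=\prod_{p\leq Y}\frac{p+1}{p+2+p^{-1}-x_p^2}=\prod_{p\leq Y}\frac{\d\mu_p}{\d\nu_p}.
\]
Thus the two measures in the last assertion agree on cylinder sets.
\end{proof}

\subsection{Average bounds}

Two mean value theorems enter the approximation step. The first is Jutila's local form of the spectral large sieve.

\begin{lemma}[{\cite{Jut}}]\label{lem-jut}
For $N\geq1$ and arbitrary complex numbers $a_n$,
\[
\sum_{T\leq r_j\leq T+1}\alpha_j\Big|\sum_{n\leq N}a_n\lambda_j(n)\Big|^2\ll(T+N)(TN)^\eta\sum_{n\leq N}|a_n|^2 .
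\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.3]{KY}}]\label{lem-ky}
For every $\eta>0$ there is $A>0$ such that for all real $t$
\[
\sum_{T<r_j\leq T+T^{1/5}}|L(\tfrac12+it,\sym^2u_j)|^2\ll T^{6/5+\eta}(1+|t|)^A .
\]
\end{lemma}

Khan and Young treat $|t|$ up to a small power of $T$. For larger $|t|$ the stated estimate follows from the convexity bound, provided $A$ is large enough.

For a sequence $(z_j)$ of complex numbers we write
\[
\|z_j\|=\Big(\frac1W\sum_{j\in\F}\omega_j|z_j|^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop1}
We have $\|1\|\ll1$. If $0\leq k\leq\ell$ and $\K$ is a compact subset of the half-plane $\si>\si_k$, then there is $\theta>0$ such that
\[
\Big\|\max_{s\in\K}|L_k(s,u_j)-L_k^N(s,\bx_j)|\Big\|\ll N^{-\theta}\qquad(N\geq1).
\]
For $H\geq T^{1/5}$ this holds with $\si_0=1/2$.
\end{proposition}

Proposition~\ref{prop1} is proved in Section~\ref{section-3.1}.

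\subsection{Density in $\HH$}

The analytic input of this step is the following uniqueness statement, which underlies Bagchi's work on joint universality~\cite{Bag1,Bag2}. We include a short proof in Section~\ref{section-3.2}.

\begin{lemma}\label{lem-bag}
Let $\xi$ be a complex Borel measure with compact support in the strip $1/2<\si<1$, and let $(a,q)=1$. If
\[
\sum_{p\equiv a\,(\mathrm{mod}\,q)}\Big|\int p^{-s}\,\d\xi(s)\Big|<\infty,
\]
then $\int P(s)\,\d\xi(s)=0$ for every polynomial $P$.
\end{lemma}

In the same section we deduce the next result, in which $\si_0$ may be either $2/3$ or $1/2$.

\begin{proposition}\label{prop2}
Let $\bg\in\HH$ and $\ep>0$, and let $\K_k\subset\St_k$ be compact sets. Then
\[
\mu\big\{\bx:\ \max_k\max_{s\in\K_k}|\log L_k(s,\bx)-g_k(s)|<\ep\big\}>0 .
\]
\end{proposition}

\subsection{Equidistribution}

Over the whole spectrum, the Hecke eigenvalues weighted by $\omega_j$ follow the Sato--Tate law; this goes back to Bruggeman~\cite{Bru}. To localize it we use Selberg's majorant and minorant.

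\begin{lemma}[{Selberg, see \cite{Vaa}}]\label{lem-sel}
Given a bounded interval $I$ and $\Delta>0$, there are continuous integrable functions $S_-\leq\mathbf 1_I\leq S_+$ on $\RR$ such that
\[
\int_\RR S_\pm(x)\,\d x=|I|\pm\frac{2\pi}\Delta,\qquad\int_\RR S_\pm(x)e^{-iux}\,\d x=0\quad\text{for }|u|\geq\Delta .
\]
\end{lemma}

\begin{proposition}\label{prop3}
Let $\phi\geq0$ be a continuous function on $\X$ depending on finitely many coordinates. Then as $T\to\infty$
\begin{equation}\label{2-5}
\Big|\frac1W\sum_{j\in\F}\omega_j\phi(\bx_j)-\int\phi\,\d\nu\Big|\leq\beta\int\phi\,\d\nu+o(1)
\end{equation}
in each of the following cases.

{\rm(a)} $\beta=\pi/(2\kappa)$, uniformly for $H$ in the range~\eqref{1-3}.

{\rm(b)} $\beta=2\pi/(\kappa\Delta)$ with $4<\Delta<6$, $H=\kappa/\log T$ and $T\notin\E_\Delta$. Here $\E_\Delta$ is a set depending only on $\Delta$, with $\meas(\E_\Delta\cap(0,R])\ll R^{\Delta/2-2}\log^8R$ for $R\geq2$.
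\end{proposition}

Proposition~\ref{prop3} is proved in Section~\ref{section-3.3}.

\subsection{Proof of the theorems}

We begin with Theorem~\ref{thm2}(i), working in either case of Proposition~\ref{prop3}. Let $(\K_{k,n})_{n\geq1}$ be an exhaustion of $\St_k$ by compact rectangles. The topology of $\HH$ is given by the metric
\[
\dist(\bg,\bg')=\sum_{n\geq1}2^{-n}\min\Big(1,\max_k\max_{s\in\K_{k,n}}|g_k(s)-g_k'(s)|\Big).
\]
Let $\Phi:\HH\to[0,1]$ be a Lipschitz function, and put
\[
\phi_N(\bx)=\zeta(2)^{-1}|L_0^N(1,\bx)|\,\Phi(\bL^N(\bx)).
\]
For fixed $N$ this function satisfies the hypotheses of Proposition~\ref{prop3}. By~\eqref{2-1} we have $\Phi(\bL(u_j))=\omega_j\zeta(2)^{-1}L_0(1,u_j)\Phi(\bL(u_j))$ and $L_0(1,u_j)>0$. Hence the Cauchy--Schwarz inequality gives
\begin{multline}\label{2-6}
\frac1W\sum_{j\in\F}\big|\Phi(\bL(u_j))-\omega_j\phi_N(\bx_j)\big|\\
\ll\|L_0(1,u_j)\|\cdot\big\|\dist(\bL(u_j),\bL^N(\bx_j))\big\|+\|1\|\cdot\|L_0(1,u_j)-L_0^N(1,\bx_j)\| .
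\end{multline}
Since $L_0^1=1$, Proposition~\ref{prop1} with $N=1$ shows that $\|L_0(1,u_j)\|\ll1$. The same proposition then shows that~\eqref{2-6} tends to $0$ as $N\to\infty$, uniformly in $T$ and $H$. On the other hand, by Lemma~\ref{lem-model},
\[
\lim_{N\to\infty}\int\phi_N\,\d\nu=\int\frac{L_0(1,\bx)}{\zeta(2)}\Phi(\bL(\bx))\,\d\nu=\int\Phi\,\d\PP .
\]
We apply~\eqref{2-5} to $\phi_N$, and let first $T\to\infty$ and then $N\to\infty$. This yields
\begin{equation}\label{2-7}
\Big|\frac1W\sum_{j\in\F}\Phi(\bL(u_j))-\int\Phi\,\d\PP\Big|\leq\beta\int\Phi\,\d\PP+o(1).
\end{equation}
The indicator function of $\B^\circ$ is an increasing limit of such functions $\Phi$, and that of $\overline\B$ is a decreasing limit. Therefore
\begin{equation}\label{2-8}
(1-\beta)\PP(\B^\circ)-o(1)\leq\frac1W\#\{j\in\F:\bL(u_j)\in\B\}\leq(1+\beta)\PP(\overline\B)+o(1),
\end{equation}
which in case (a) is~\eqref{1-5}.

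The componentwise exponential is a continuous map $\HH\to\HH$, and $\bL(\bx)$ lies almost surely in its image. By Proposition~\ref{prop2}, the support of $\PP$ is the closure of that image. By Hurwitz's theorem, a limit of functions $e^g$ with $g\in\HH_k$ is either $0$ or zero-free. In the second case it is positive on $\St_k\cap\RR$ if $k$ is real, and so it again has a logarithm in $\HH_k$. As $0$ is the limit of the constants $e^{-n}$, part (ii) follows.

For part (iii) it is now enough to show, for a target $(\K,f)$, that $f$ is a uniform limit on $\K$ of functions $e^P$, where $P$ is a polynomial, with real coefficients if the target is symmetric. By Mergelyan's theorem there is a polynomial $Q$, zero-free on $\K$, with $|f/Q-1|<1$ on $\K$. Every zero of $Q$ can be joined to infinity outside $\K$, so $Q$ has a continuous logarithm on $\K$. Hence $f=e^g$ with $g$ continuous on $\K$, and then necessarily holomorphic in the interior. A second application of Mergelyan's theorem, to $g$, provides $P$.

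If the target is symmetric, we first adjust the branch of $g$. The function
\[
n(s)=\frac{\Im g(s)+\Im g(\overline s)}{2\pi}
\]
is continuous and integer-valued on $\K$, invariant under conjugation, and takes even values on $\K\cap\RR$. Put $b(s)=\lceil n(s)/2\rceil$ for $\Im s\geq0$ and $b(s)=\lfloor n(s)/2\rfloor$ for $\Im s\leq0$. Then $b(s)$ is well defined and continuous, and $b(s)+b(\overline s)=n(s)$. Replacing $g$ by $g-2\pi ib$ we obtain $g(\overline s)=\overline{g(s)}$. We may then replace $P(s)$ by $(P(s)+\overline{P(\overline s)})/2$, which has real coefficients. This proves (iii). When $H\geq T^{1/5}$ the three propositions hold with $\si_0=1/2$, hence so does the whole argument, and Theorem~\ref{thm2} is proved.

For Theorem~\ref{thm1} we take $\ell=1$, $\chi_1$ trivial, $(\K_1,f_1)=(\K,f)$, and any symmetric target in $\St_0$. Then we apply (i) and (iii) with $\B=\U$, noting that $\pi/(2\kappa)<1$ and $W\geq TH/12$.

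For Theorem~\ref{thm3} we choose $\Delta=2\pi/\kappa+\eta\in(4,6)$ and $\E=\E_\Delta$. In case (b) we then have $\beta<1$, and the result follows from~\eqref{2-8} and part (iii). \qed

\section{Proof of the propositions}\label{section3}

We start with some preparations. A window $(T,T+H]$ is called \emph{basic} if $\kappa\leq H\log T\leq3\kappa$. Cutting a window satisfying~\eqref{1-3} into $\lfloor H\log T/\kappa\rfloor$ equal parts, we obtain basic windows whose left endpoints lie in $[T,2T]$. The quantity $W$ is additive under this subdivision.

Let $\T(\Delta)$ be the set of functions $F(z)=\int g(u)e^{iuz}\,\d u$, with $g$ smooth and compactly supported in $(-\Delta,\Delta)$, which are real on $\RR$. We fix $G\in\T(1)$ with $0\leq G\leq G(0)=1$ on $\RR$; the squared modulus of the Fourier transform of a smooth probability density with small support will do. To $F\in\T(\Delta)$ we attach the even entire function
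\begin{equation}\label{3-1}
h(r)=F((r-T)\log T)+F((-r-T)\log T).
\end{equation}
Choose $0<\Delta_0<\Delta$ such that $g$ is supported in $[-\Delta_0,\Delta_0]$. Integration by parts gives, for every $A>0$,
\begin{equation}\label{3-2}
h(t+iy)\ll_AT^{\Delta_0|y|}\big(1+\big||t|-T\big|\big)^{-A},
\end{equation}
so Lemma~\ref{lem-kuz} applies to $h$. Since $t\tanh\pi t=T+O(1+|t-T|)$, we have
\begin{equation}\label{3-3}
\int_\RR t\tanh(\pi t)h(t)\,\d t=\frac{2T}{\log T}\int_\RR F(x)\,\d x+O(1).
\end{equation}

We claim that for every fixed integer $b\geq1$
\begin{equation}\label{3-4}
h^\pm(x)\ll_b T\big(xT^{\Delta_0/2-1}\big)^{2b}+xT^{-b},
\end{equation}
where $0<x\leq T$ for $h^+$, and $0<x\ll1$ for $h^-$. In these ranges, Poisson's integral representation of the Bessel functions gives
\[
B_z^\pm(x)\ll\frac{(x/2)^{\Re z}}{|\Gamma(z+1/2)|}\qquad(\Re z\geq0).
\]
Move the line of integration in~\eqref{2-2} to $\Im r=-b$. We cross the poles $r=-i(l-1/2)$, $1\leq l\leq b$, and by~\eqref{3-2} the residues are $\ll x^{2l-1}T^{\Delta_0b-A}\ll xT^{-b}$ for large $A$. By Stirling's formula, the new integral is
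\[
\ll x^{2b}T^{\Delta_0b}\int_\RR(1+|t|)^{1-2b}\big(1+\big||t|-T\big|\big)^{-A}\,\d t\ll x^{2b}T^{\Delta_0b+1-2b}.
\]
This proves~\eqref{3-4}.

\subsection{Proof of Proposition~\ref{prop1}}\label{section-3.1}

We first establish the large sieve inequality
\begin{equation}\label{3-5}
\Big\|\sum_{n\leq N}a_n\lambda_j(n)\Big\|^2\ll N^\eta\Big(1+\frac NT\Big)\sum_{n\leq N}|a_n|^2\qquad(N\geq1),
\end{equation}
in which no factor $T^\eta$ appears. The case $N=1$ gives $\|1\|\ll1$.

By subdivision we may assume that the window is basic, so that $H\leq1$ and $W\asymp T/\log T$. If $N>T^{1/4}$, then~\eqref{3-5} follows from Lemma~\ref{lem-jut}. Let $N\leq T^{1/4}$. Take $F(x)=2G(\delta x)$, with $0<\delta<1$ so small that $F\geq1$ on $[0,3\kappa]$. Then $h\geq0$ on $\RR$, and $h\geq1$ on the window. For $m,n\leq N$, estimate~\eqref{3-4} with $\Delta_0<1$ and $b=6$ gives $h^+(4\pi\sqrt{mn}/c)\ll T^{-2}c^{-1}$. By Weil's bound, the sum over $c$ in Lemma~\ref{lem-kuz} with the plus sign is therefore $O(T^{-1})$. Multiply that formula by $a_m\overline{a_n}$ and sum over $m$ and $n$. The continuous spectrum gives a non-negative contribution, hence by~\eqref{3-3}
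\[
\sum_{j\in\F}\alpha_j\Big|\sum_{n\leq N}a_n\lambda_j(n)\Big|^2\ll\Big(\frac T{\log T}+\frac NT\Big)\sum_{n\leq N}|a_n|^2 .
\]
This completes the proof of~\eqref{3-5}.

We return to a general window and bound the $L$-functions on the critical line. Let $k\geq1$, let $q$ be the conductor of $\chi_k$, and put $s=1/2+it$ and $Q=T+|t|$. The two sums in the approximate functional equation \cite[Theorem 5.3]{IK} have the same modulus, so
\[
|L_k(s,u_j)|\leq2\Big|\sum_{n\geq1}\frac{\lambda_j(n)\chi_k(n)}{n^s}\,\frac1{2\pi i}\int_{(A)}\frac{\gamma_j(s+w)}{\gamma_j(s)}\Big(\frac qn\Big)^we^{w^2}\frac{\d w}w\Big| ,
\]
where the integral does not depend on $A>0$. By Stirling's formula the gamma quotient is $O_A(Q^Ae^{\pi|w|})$ for $j\in\F$. Taking $A$ large, we see that the terms with $n>Q^{1+\eta}$ contribute $O(1)$. In the other terms we take $A=\eta$, and obtain
\[
L_k(s,u_j)\ll1+Q^\eta\int_\RR\Big|\sum_{n\leq Q^{1+\eta}}\frac{\lambda_j(n)\chi_k(n)}{n^{s+\eta+iv}}\Big|e^{-v^2/2}\,\d v .
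\]
Minkowski's inequality and~\eqref{3-5} now give
\begin{equation}\label{3-6}
\|L_k(\tfrac12+it,u_j)\|\ll T^\eta(1+|t|)\qquad(k\geq1).
\end{equation}
For $k=0$ we cover the window by $O(1+H/T^{1/5})$ intervals of length $T^{1/5}$. Lemma~\ref{lem-ky} and~\eqref{2-1} then give, with $A$ depending on $\eta$,
\begin{equation}\label{3-7}
\|L_0(\tfrac12+it,u_j)\|\ll T^\eta\Big(1+\frac{T^{1/5}}H\Big)^{1/2}(1+|t|)^A .
\end{equation}

Now let $s$ lie in a fixed compact subset of $\si>\si_k$. Denoting Mellin transforms by a tilde, we have
\[
L_k^N(s,\bx_j)=L_k(s,u_j)+\frac1{2\pi i}\int_{(1/2-\si)}L_k(s+w,u_j)\widetilde\varphi(w)N^w\,\d w,
\]
so that $L_k^N(s,\bx_j)\to L_k(s,u_j)$ as $N\to\infty$, for each $j$. Consequently
\begin{equation}\label{3-8}
L_k(s,u_j)-L_k^N(s,\bx_j)=\sum_{M=N,2N,4N,\dots}D_j(M),\qquad D_j(M):=L_k^{2M}(s,\bx_j)-L_k^M(s,\bx_j).
\end{equation}
The block $D_j(M)$ is the Dirichlet series of $L_k(s,u_j)$ with its $n$-th term weighted by $\psi(n/M)$, where $\psi(x)=\varphi(x/2)-\varphi(x)$ is supported in $[1,4]$. Also
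\begin{equation}\label{3-9}
D_j(M)=\frac1{2\pi i}\int_{(1/2-\si)}L_k(s+w,u_j)\widetilde\psi(w)M^w\,\d w,
\end{equation}
and $\widetilde\psi$ decays faster than any power in vertical strips. We show that
\begin{equation}\label{3-10}
\|D_j(M)\|\ll M^{\si_k-\si+\eta}\qquad(M\geq1).
\end{equation}

For $k\geq1$, this follows from~\eqref{3-5} if $M\leq T$, and from~\eqref{3-9} and~\eqref{3-6} if $M>T$.

For $k=0$, fix $d\leq2\sqrt M$ in the double sum defining $D_j(M)$. What remains is a linear form in the $\lambda_j(n^2)$, $n\leq4M/d^2$, with coefficients of modulus at most $M^{-\si}$. We apply~\eqref{3-5} with length $16M^2$ and sum over $d$, getting
\begin{equation}\label{3-11}
\|D_j(M)\|\ll M^{1/2-\si+\eta}\Big(1+\frac{M^2}T\Big)^{1/2}.
\end{equation}
On the other hand,~\eqref{3-9} and~\eqref{3-7} give
\begin{equation}\label{3-12}
\|D_j(M)\|\ll M^{1/2-\si}\,T^\eta\Big(1+\frac{T^{1/5}}H\Big)^{1/2}.
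\end{equation}
If $M\leq T^{3/5}$ we use~\eqref{3-11} and $M^2/T\leq M^{1/3}$. If $M>T^{3/5}$ we use~\eqref{3-12}, $T^{1/5}\leq M^{1/3}$ and $H^{-1}\ll\log T$. In both cases we obtain~\eqref{3-10} with $\si_0=2/3$. When $H\geq T^{1/5}$ we split at $M=T^{1/2}$ instead, and obtain~\eqref{3-10} with $\si_0=1/2$.

By~\eqref{3-8} and~\eqref{3-10} there is $\theta>0$ such that $\|L_k(s,u_j)-L_k^N(s,\bx_j)\|\ll N^{-\theta}$, uniformly on the boundary of a rectangle in $\si>\si_k$ having $\K$ in its interior. Cauchy's formula and Minkowski's inequality finish the proof. \qed

\subsection{Proof of Proposition~\ref{prop2}}\label{section-3.2}

We first prove Lemma~\ref{lem-bag}. Put $\varrho(x)=\int e^{-sx}\,\d\xi(s)$. There is a constant $B$ with $|\varrho^{(n)}(x)|\leq B^{n+1}$ for all $x\geq0$ and $n\geq0$. Fix $\eta>0$, let $x$ be large and set $n=\lceil\eta x\rceil$. By the prime number theorem in progressions, with the classical error term, each interval
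\[
\Big[x+\frac ln,\ x+\frac{l+1/2}n\Big],\qquad0\leq l<n,
\]
contains $\gg e^xx^{-2}$ numbers $\log p$ with $p\equiv a\pmod q$. By hypothesis it therefore contains a point $z_l$ with $\varrho(z_l)\ll x^2e^{-x}$. These points satisfy $|x-z_l|\leq1$ and $|z_l-z_{l'}|\geq|l-l'|/(2n)$. Lagrange's interpolation formula with remainder, applied to the real and imaginary parts of $\varrho$, gives
\[
\varrho(x)\ll x^2e^{-x}\sum_{l=0}^{n-1}\frac{(2n)^{n-1}}{l!\,(n-1-l)!}+\frac{B^{n+1}}{n!}\ll x^2e^{-x}(4e)^n\ll e^{-(1-3\eta)x}.
\]
As $\eta$ is arbitrary, $\int_0^\infty\varrho(x)e^{wx}\,\d x$ is holomorphic for $\Re w<1$. For $\Re w<1/2$ it equals $\int(s-w)^{-1}\d\xi(s)$. The latter function vanishes at infinity and is holomorphic outside a compact rectangle of the strip containing the support of $\xi$. The two functions thus glue to an entire function, which is zero by Liouville's theorem. Its expansion at infinity shows that all moments of $\xi$ vanish, and Lemma~\ref{lem-bag} follows.

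Next we regard $\HH$ as a real locally convex space, and consider its elements
\[
\bv_p=\big(0,\chi_1(p)p^{-s},\dots,\chi_\ell(p)p^{-s}\big),\qquad\bv_p'=\big(p^{-s},0,\dots,0\big).
\]
We claim that for every $Z$ the convex set $\C_Z$ of finite sums
\[
\sum_{p>Z}(a_p\bv_p+b_p\bv_p'),\qquad a_p,b_p\in[-\tfrac12,\tfrac12],
\]
is dense in $\HH$. Otherwise some continuous real-linear functional $\Lambda\neq0$ is bounded above on $\C_Z$, and then
\begin{equation}\label{3-13}
\sum_p\big(|\Lambda(\bv_p)|+|\Lambda(\bv_p')|\big)<\infty .
\end{equation}
By the theorems of Hahn--Banach and Riesz, $\Lambda(\bg)=\Re\sum_k\int g_k\,\d\xi_k$ for some complex measures $\xi_k$ with compact support in $\St_k$. Let $\xi_k^*$ be the complex conjugate of the image of $\xi_k$ under $s\mapsto\overline s$. Thus $\int g\,\d\xi_k^*=\overline{\int g\,\d\xi_k}$ whenever $g(\overline s)=\overline{g(s)}$. Let $q$ be the product of the conductors of the $\chi_k$. For $(a,q)=1$ and $p\equiv a\pmod q$ we have
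\[
2\Lambda(\bv_p)=\int p^{-s}\,\d\Big(\sum_{k=1}^\ell\big(\chi_k(a)\xi_k+\overline{\chi_k}(a)\xi_k^*\big)\Big),\qquad
2\Lambda(\bv_p')=\int p^{-s}\,\d(\xi_0+\xi_0^*).
\]
By~\eqref{3-13} and Lemma~\ref{lem-bag}, the measures in these two integrals annihilate all polynomials. Distinct characters modulo $q$ are linearly independent, and no two of the $\chi_k$ are equal or conjugate. Hence all polynomials are annihilated by $\xi_k$ if $k$ is not real, and by $\xi_k+\xi_k^*$ if $k$ is real. By Runge's theorem the same is true for all holomorphic functions on $\St_k$. In both cases $\Re\int g\,\d\xi_k=0$ for $g\in\HH_k$. So $\Lambda=0$, a contradiction, and the claim is proved.

We can now prove the proposition. For $\bg'\in\HH$ write $|\bg'|=\max_k\max_{s\in\K_k}|g_k'(s)|$. For $x\in[-2,2]$, let $\bl_p(x)\in\HH$ be the vector of logarithms of the $p$-th factors in~\eqref{1-4} at $x_p=x$. Choose $\theta>0$ such that all the $\K_k$ lie in $\si>1/2+\theta$. By~\eqref{2-4},
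\begin{equation}\label{3-14}
|\bl_p(x)-x\bv_p-(x^2-1)\bv_p'|\ll p^{-1-2\theta}.
\end{equation}
Let $Z$ be large in terms of $\ep$ and the sets $\K_k$. By the claim there are $a_p,b_p\in[-1/2,1/2]$, all but finitely many equal to zero, such that for all large $Y$
\begin{equation}\label{3-15}
\Big|\bg-\sum_{p\leq Z}\bl_p(0)-\sum_{Z<p\leq Y}(a_p\bv_p+b_p\bv_p')\Big|<\frac\ep4 .
\end{equation}
By Lemma~\ref{lem-model} we can fix such a $Y$ with
\begin{equation}\label{3-16}
\mu\Big\{\bx:\ \Big|\sum_{p>Y}\bl_p(x_p)\Big|<\frac\ep4\Big\}>0 .
\end{equation}
For $Z<p\leq Y$ put $y_p=a_p\pm(1+b_p-a_p^2)^{1/2}\in[-2,2]$, with independent and uniformly distributed signs. The means of $y_p$ and $y_p^2-1$ are $a_p$ and $b_p$. By independence and Cauchy's formula, the mean square of
\begin{equation}\label{3-17}
\Big|\sum_{Z<p\leq Y}\big((y_p-a_p)\bv_p+(y_p^2-1-b_p)\bv_p'\big)\Big|
\end{equation}
is $O(\sum_{p>Z}p^{-1-2\theta})$, with a constant independent of $Z$, $Y$, $a_p$ and $b_p$. Since $Z$ is large, some choice of signs makes~\eqref{3-17} less than $\ep/4$, and the errors~\eqref{3-14} for $p>Z$ add up to less than $\ep/4$. Setting $y_p=0$ for $p\leq Z$ and using~\eqref{3-15}, we see that the inequality
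\[
\Big|\bg-\sum_{p\leq Y}\bl_p(x_p)\Big|<\frac{3\ep}4
\]
holds at $x_p=y_p$. It therefore holds on a non-empty relatively open subset of $\prod_{p\leq Y}[-2,2]$. This event has positive $\mu$-measure and is independent of the event in~\eqref{3-16}. The proposition follows by intersecting the two. \qed

\subsection{Proof of Proposition~\ref{prop3}}\label{section-3.3}

Fix $\Delta>2$. For $T\geq2$ let $R$ be the power of $2$ with $R\leq T<2R$, and put $C=R^{\Delta/2-1}$. Define
\[
Z_n(t,C)=\sum_{c\leq C}\frac{S(1,n;c)}{c^{1+2it}},\qquad
M_\Delta(T)=\sum_{n\neq0}2^{-|n|}\int_\RR\frac{|Z_n(T+v,C)|}{1+v^2}\,\d v,
\]
and
\[
\E_\Delta=\{T\geq2:\ M_\Delta(T)>T^{1/2}(\log T)^{-2}\}.
\]
Weil's bound gives $M_\Delta(T)\ll C^{1/2}\log 2C\ll T^{\Delta/4-1/2}\log T$. Hence
\begin{equation}\label{3-18}
\E_\Delta\ \text{is bounded if}\ \Delta<4 .
\end{equation}
If $\Delta>4$, Minkowski's inequality and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} give
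\[
\int_R^{2R}M_\Delta(T)^2\,\d T\ll(R+C)\sum_{c\leq C}\frac{\tau(c)^2}c\ll R^{\Delta/2-1}\log^4R .
\]
Thus $\meas(\E_\Delta\cap[R,2R))\ll R^{\Delta/2-2}\log^8R$, and summing over powers of $2$ we get the bound stated in (b).

We show that for fixed $F\in\T(\Delta)$ and $n\geq1$, as $T\to\infty$ outside $\E_\Delta$,
\begin{equation}\label{3-19}
\sum_{\fa_j=\fa}\omega_j\lambda_j(n)F((r_j-T)\log T)=\frac T{12\log T}\Big(\delta_{1,n}\int_\RR F(x)\,\d x+o(1)\Big).
\end{equation}
Apply Lemma~\ref{lem-kuz} with $m=1$ and $h$ as in~\eqref{3-1}; constants may now depend on $n$. Since $1/\zeta(1+2it)\ll\log(2+|t|)$, the continuous spectrum contributes $O(\log^2T)$. By~\eqref{3-4} and Weil's bound, the terms with $c>C$ contribute
\[
\ll T\,C\,T^{-(\Delta-\Delta_0)b}+T^{-b}\ll1,
\]
provided $b$ is large. For $c\leq C$ we use that, for real $t$ and bounded $x$,
\[
B^\pm_{2it}(x)=\frac{(x/2)^{2it}}{\Gamma(1+2it)}\big(1+O(x^2)\big),\qquad\frac{|t|}{|\Gamma(1+2it)|\cosh\pi t}\leq|t|^{1/2}.
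\]
We insert this into~\eqref{2-2} with $x=4\pi\sqrt n/c$ and sum over $c$ under the integral. The terms $O(x^2)$ produce a convergent series, and $|Z_{\pm n}(t,C)|$ is even in $t$ because Kloosterman sums are real. Hence by~\eqref{3-2}
\[
\begin{split}
\sum_{c\leq C}\frac{S(1,\pm n;c)}c\,h^\pm\Big(\frac{4\pi\sqrt n}c\Big)&\ll\int_\RR|h(t)|\,|t|^{1/2}\big(|Z_{\pm n}(t,C)|+1\big)\,\d t\\
&\ll T^{1/2}\big(M_\Delta(T)+1\big)\ll\frac T{\log^2T}.
\end{split}
\]
The condition $\fa_j=\fa$ is detected by $(1+(-1)^{\fa+\fa_j})/2$, and only the formula with the plus sign has a diagonal term. By~\eqref{2-1} and~\eqref{3-3} we obtain~\eqref{3-19} with $h(r_j)$ in place of $F((r_j-T)\log T)$. The second term in~\eqref{3-1} contributes $O(1)$, by~\eqref{2-1}, Weyl's law and the rapid decay of $F$. This proves~\eqref{3-19}.

A polynomial $P(\bx)$ is a finite linear combination of the $\lambda_\bx(n)$, and the coefficient of $\lambda_\bx(1)$ is $\int P\,\d\nu$. Therefore, as $T\to\infty$ outside $\E_\Delta$,
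\begin{equation}\label{3-20}
\sum_{\fa_j=\fa}\omega_jP(\bx_j)F((r_j-T)\log T)=\frac T{12\log T}\Big(\int P\,\d\nu\int_\RR F(x)\,\d x+o(1)\Big).
\end{equation}

Consider now a sequence of windows with $T\to\infty$, $T\notin\E_\Delta$ and $H\log T\to\kappa'\in(0,\infty)$, so that $W\sim\kappa'T/(12\log T)$. Let $\eta>0$ be small. Apply Lemma~\ref{lem-sel} with $\Delta-\eta$ in place of $\Delta$, to get a minorant $S_-$ for $[\eta,\kappa'-\eta]$ and a majorant $S_+$ for $[0,\kappa'+\eta]$. If $\delta>0$ is small enough, then the functions
\[
F_-(x)=S_-(x)G(\delta x),\qquad F_+(x)=(1+\eta)S_+(x)G(\delta x)
\]
belong to $\T(\Delta)$, since their Fourier transforms are convolutions with a smooth function of small support. Moreover, for $\delta$ small and $T$ large,
\[
F_-\leq\mathbf 1_{(0,H\log T]}\leq F_+,\qquad\int_\RR F_\pm(x)\,\d x=\kappa'\pm\frac{2\pi}\Delta+O(\eta).
\]
If $P\geq0$ on $\X$, we use $F_\pm$ in~\eqref{3-20} and then let $\eta\to0$. Along our sequence this gives
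\begin{equation}\label{3-21}
\Big|\frac1W\sum_{j\in\F}\omega_jP(\bx_j)-\int P\,\d\nu\Big|\leq\frac{2\pi}{\kappa'\Delta}\int P\,\d\nu+o(1).
\end{equation}
By Weierstrass's theorem, for every $\eta>0$ there is a polynomial $P$ with $\phi\leq P\leq\phi+\eta$ on $\X$. Also $W^{-1}\sum_{j\in\F}\omega_j$ is bounded, by the case $P=1$. Hence~\eqref{3-21} holds with $\phi$ in place of $P$. Taking $\kappa'=\kappa$ we obtain (b).

To prove (a), it suffices by subdivision to show that~\eqref{2-5} holds uniformly over basic windows. Every sequence of basic windows with $T\to\infty$ has a subsequence along which $H\log T$ tends to some $\kappa'\in[\kappa,3\kappa]$. By~\eqref{3-18}, along this subsequence~\eqref{3-21} holds for $\phi$ with every $\Delta\in(2,4)$. Letting $\Delta\to4$ we get the constant $\pi/(2\kappa')\leq\pi/(2\kappa)$, as required. \qed

\begin{remark}\label{rmk-3.1}
The constant $\pi/2$ enters only through~\eqref{3-18}. By Poisson summation, test functions in $\T(4)$ cannot distinguish a uniform distribution of the $r_j$ near $T$ from one concentrated on an arithmetic progression of difference $\pi/(2\log T)$. A better choice of $F_-$ in this class therefore cannot help, and cancellation in $Z_n(t,C)$ is what our argument would need. Suppose that, for some $0<\delta\leq1/2$ and every $\eta>0$,
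\[
Z_n(t,C)\ll(|n|C)^\eta(1+|t|)^{1/2-\delta}.
\]
Then $\E_\Delta$ is bounded for every $\Delta$, so Proposition~\ref{prop3}(a) holds with $\beta=0$ and Theorem~\ref{thm1} holds for every $\kappa>0$. We are not able to prove such a bound. \qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{And} J. Andersson, R. Garunk\v{s}tis, R. Ka\v{c}inskait\.e, K. Nakai, {\L}. Pa\'nkowski, A. Sourmelidis, R. Steuding, J. Steuding, S. Wananiyakul, \emph{Notes on universality in short intervals and exponential shifts}, arXiv:2312.04255.

\bibitem{Bag1} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, 1981.

\bibitem{Bag2} B. Bagchi, \emph{A joint universality theorem for Dirichlet $L$-functions}, Math. Z. \textbf{181} (1982), 319--334.

\bibitem{Bru} R. W. Bruggeman, \emph{Fourier coefficients of cusp forms}, Invent. Math. \textbf{45} (1978), 1--18.

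\bibitem{CP} G. Cherubini, A. Perelli, \emph{A spectral universality theorem for Maass $L$-functions}, arXiv:1811.02498.

\bibitem{GJ} S. Gelbart, H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem{Gon} S. M. Gonek, \emph{Analytic properties of zeta and $L$-functions}, Ph.D. thesis, University of Michigan, 1979.

\bibitem{HL} J. Hoffstein, P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994), 161--181.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JS} J. Jung, N. T. Sardari, \emph{Asymptotic trace formula for the Hecke operators}, with an appendix by S. Marshall, arXiv:1808.04015.

\bibitem{Jut} M. Jutila, \emph{On spectral large sieve inequalities}, Funct. Approx. Comment. Math. \textbf{28} (2000), 7--18.

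\bibitem{KY} R. Khan, M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu \textbf{22} (2023), 2029--2073; arXiv:2009.08419.

\bibitem{Kow} E. Kowalski, \emph{Bagchi's theorem for families of automorphic forms}, arXiv:1702.05610.

\bibitem{KM} E. Kowalski, Ph. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

\bibitem{Lau} A. Laurin\v{c}ikas, \emph{Universality of the Riemann zeta-function in short intervals}, J. Number Theory \textbf{204} (2019), 279--295.

\bibitem{LP} Y. Lee, {\L}. Pa\'nkowski, \emph{Universality of the zeta function in short intervals}, arXiv:2502.15364.

\bibitem{LiS} X. Li, P. Sarnak, \emph{Number variance for $\mathrm{SL}(2,\ZZ)\backslash\mathbb H$}, preprint.

\bibitem{Luo} W. Luo, \emph{Values of symmetric square $L$-functions at $1$}, J. reine angew. Math. \textbf{506} (1999), 215--235.

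\bibitem{Mat} K. Matsumoto, \emph{A survey on the theory of universality for zeta and $L$-functions}, in \emph{Number Theory: Plowing and Starring through High Wave Forms}, World Scientific, 2015, 95--144.

\bibitem{MN} H. Mishou, H. Nagoshi, \emph{Functional distribution of $L(s,\chi_d)$ with real characters and denseness of quadratic class numbers}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4343--4366.

\bibitem{Mot} Y. Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge Tracts in Math. 127, 1997.

\bibitem{Sar1} P. Sarnak, \emph{Statistical properties of eigenvalues of the Hecke operators}, in \emph{Analytic Number Theory and Diophantine Problems}, Progr. Math. 70, Birkh\"auser, 1987, 321--331.

\bibitem{Sar2} P. Sarnak, \emph{Letter to Z. Rudnick}, October 2002.

\bibitem{Vaa} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

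\bibitem{Vor} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486.

\end{thebibliography}

\end{document}
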